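\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\coTHH}{\mathrm{coTHH}}
\newcommand{\coHH}{\mathrm{coHH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cha}{\mathrm{char}}
\newcommand{\comult}{\triangle}
\newcommand{\Cbar}{\overline{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[The HKR theorem for cofree coalgebras]{An Elementary Proof of the
Hochschild--Kostant--Rosenberg Theorem for Cofree Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological coHochschild homology, coalgebra,
Hochschild--Kostant--Rosenberg}

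\begin{document}

\begin{abstract}
Bohmann, Gerhardt, H\o genhaven, Shipley and Ziegenhagen \cite{BGHSZ} gave a
Hochschild--Kostant--Rosenberg theorem for cofree cocommutative differential
graded coalgebras. In this paper we deduce the theorem from one triangular
change of basis, uniformly in the field and the cogenerators. In odd
characteristic the original statement needs a correction to the differential,
as we show by example. We also prove their collapse theorem for the
coB\"okstedt spectral sequence without using a coalgebra structure on that
spectral sequence.
\end{abstract}
\maketitle

\section{Introduction}

The Hochschild--Kostant--Rosenberg theorem \cite{HKR} describes the Hochschild
homology of a polynomial algebra by differential forms. Coalgebras have a dual
invariant, coHochschild homology, studied by Doi \cite{Doi} and extended to
spectra by Hess and Shipley \cite{HS}. In \cite{BGHSZ}, Bohmann, Gerhardt,
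H\o genhaven, Shipley and Ziegenhagen compute it for the cofree conilpotent
cocommutative coalgebra $S^c(X)$ on a cochain complex $X$, following work of
Farinati and Solotar \cite{FS} on ungraded coalgebras.

In this paper we give a short and direct version of this computation. Write
$\pi\colon S^c(X)\to X$ for the projection to the cogenerators, and set
\[
A(X)=\begin{cases}
\Sym(\Sigma^{-1}X), & \cha(k)\neq 2,\\
\Lambda(\Sigma^{-1}X), & \cha(k)=2.
\end{cases}
\]
Here $(\Sigma^{-1}X)^n=X^{n-1}$, $\Sym$ is the free graded commutative algebra,
and $\Lambda$ is the exterior algebra. A description of $A(X)$ without cases
appears in Definition~\ref{defn:A}.

\begin{thm}\label{thm:HKR}
For every field $k$ and every nonnegatively graded cochain complex $X$ over
$k$, the formula
\[
\varphi(c_0\otimes c_1\otimes\dots\otimes c_s)
 =c_0\otimes(\pi c_1\wedge\dots\wedge\pi c_s)
\]
defines a natural quasi-isomorphism
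$\coTHH(S^c(X))\to S^c(X)\otimes A(X)$.
\end{thm}

In \cite[Theorem 1.1]{BGHSZ} the answer is called $\Omega^{S^c(X)|k}$, and it
has $S^c(\Sigma^{-1}X)$ where we have $\Sym(\Sigma^{-1}X)$. The two answers are
always isomorphic as graded modules. They are isomorphic as complexes if
$\cha(k)$ is $0$ or $2$, or if $X$ has zero differential
(Corollary~\ref{cor:compare}). In the remaining case the statement of
\cite{BGHSZ}, read with the tensor product differential on
$\Omega^{S^c(X)|k}$, is false: Example~\ref{ex:odd} gives a two-dimensional
counterexample in every odd characteristic. Theorem~\ref{thm:HKR} supplies the
correct differential under the original hypotheses.

The argument of \cite{BGHSZ} is dual to that of \cite[Theorem 3.2.2]{Loday}. It
reduces to one cogenerator by a colimit argument and the Eilenberg--Zilber
theorem, and then separates cases according to parity and characteristic, using
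Doi's derived functor description and a bicomodule resolution. Other treatments
of symmetric coalgebras use the Koszul resolution \cite[XVIII.7]{Kassel} or, in
characteristic zero, a van Est double complex \cite{DESW} or averaging on
Drinfeld's hypercube complex \cite{Drinfeld,SW}. Our proof needs no resolution,
reduction or case distinction. We write down a basis of $X^{\otimes n}$ in
which the cobar complex of $S^c(X)$ is a direct sum of augmented chain
complexes of simplices, and the theorem follows by filtering the kernel of
$\varphi$.

The ideas behind this argument have a history. The map $\varphi$ is dual to the
classical antisymmetrization map. Splitting a bar complex by a basis adapted to
all the relation subspaces is a method from the theory of Koszul algebras,
going back to Priddy \cite{Priddy} and Backelin \cite{Backelin}; see
\cite[Chapters 1, 2 and 4]{PP}. The use of descent sets to organize invariants
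of Young subgroups goes back to Solomon \cite{Solomon}. We observe that for
$S^c(X)$ such a basis is given outright by orbit sums, so that none of the
general theory is required.

The explicit map also shortens the main topological computation of
\cite{BGHSZ}, which concerns the coB\"okstedt spectral sequence of a coalgebra
spectrum with divided power homology.

\begin{thm}\label{thm:collapse}
Suppose that $C$ is a cocommutative coalgebra spectrum, cofibrant as a
spectrum, and that $H_*(C;k)\cong\Gamma_k[x_1,x_2,\dots]$ as coalgebras, with
each $|x_i|$ even and nonnegative. Then the coB\"okstedt spectral sequence has
\[
E_\infty=E_2\cong\Gamma_k[x_1,x_2,\dots]\otimes\Lambda_k(z_1,z_2,\dots),
\]
where $x_i$ has bidegree $(0,|x_i|)$ and $z_i$ has bidegree $(1,|x_i|)$. The
isomorphism respects the coalgebra structure of $E_2$.
\end{thm}

This is \cite[Theorem 1.3]{BGHSZ} without its finite type hypothesis. The proof
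there rests on a coproduct on every page of the spectral sequence, a structure
developed further in \cite{BGS,Klanderman}. We use only naturality, applied to
a map into the cochains of a torus.

The paper has three further sections. Section~\ref{sect:defs} collects the
definitions. In Section~\ref{sect:cofree} we prove Theorem~\ref{thm:HKR} and
compare it with the statement in \cite{BGHSZ}. In Section~\ref{sect:ss} we
prove Theorem~\ref{thm:collapse}.

\section{coHochschild homology: Definitions and conventions}\label{sect:defs}

We work over a field $k$. Symmetric groups act on tensor powers with the Koszul
sign rule.

\begin{defn}
Let $(C,\comult,\epsilon)$ be a counital coalgebra in nonnegatively graded
cochain complexes. The cosimplicial object $\coTHH^\bullet(C)$ is
$C^{\otimes s+1}$ in degree $s$, with factors numbered $0,\dots,s$. For
$0\le i\le s$ the coface $\delta_i$ applies $\comult$ to factor $i$. The coface
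$\delta_{s+1}$ applies $\comult$ to factor $0$ and moves the first output to
the end. The codegeneracies apply $\epsilon$ to one of the factors
$1,\dots,s$. The normalization is therefore
\[
N^s(C)=C\otimes\Cbar^{\otimes s},\qquad
\delta=\textstyle\sum_i(-1)^i\delta_i,\qquad \Cbar=\ker\epsilon.
\]
Together with the differential $d$ of $C$ this is a first quadrant double
complex, and $\coTHH(C)$ is its total complex. When $d=0$, we write $\coHH(C)$
for its bigraded cohomology.
\end{defn}

\begin{rem}
In \cite{BGHSZ}, $\coTHH(C)$ is defined as the homotopy limit of
$\coTHH^\bullet(C)$. The definitions agree by the standard fact that the
homotopy limit of any cosimplicial cochain complex is the product total complex
of its normalization; see for instance \cite[Sections 1 and 2]{Arakawa}. The
Reedy fibrancy involved is the surjectivity of the matching maps, for which we
recall the usual argument \cite[X.4.9]{BK}. Suppose that
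$(x_0,\dots,x_{n-1})$ satisfies $\sigma_ix_j=\sigma_{j-1}x_i$ for $i<j$, where
the $\sigma_i$ are the codegeneracies, and that $x_0=\dots=x_{j-1}=0$. Then
$y=\delta_{j+1}x_j$ has $\sigma_jy=x_j$, and
$\sigma_iy=\delta_j\sigma_{j-1}x_i=0$ for $i<j$. Subtracting the image of $y$
thus clears one more entry, and we conclude by induction.
\end{rem}

For a cochain complex $X$, the cofree coalgebra is
\[
S^c(X)=\bigoplus_{n\ge0}(X^{\otimes n})^{\Sigma_n},
\]
with deconcatenation as comultiplication. We call $n$ the \emph{weight}, and
$\pi$ is the projection to weight one. If $X$ has a basis $x_1,x_2,\dots$ in
even degrees, then $S^c(X)=\Gamma_k[x_1,x_2,\dots]$.

Let $t_i\in\Sigma_n$ be the transposition $(i\ \,i+1)$, and let
$R_i\subseteq X^{\otimes n}$ be its fixed subspace. For
$I\subseteq\{1,\dots,n-1\}$ put $R_I=\bigcap_{i\in I}R_i$, with
$R_\emptyset=X^{\otimes n}$.

\begin{defn}\label{defn:A}
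We set
\[
\Lambda^nX=X^{\otimes n}/(R_1+\dots+R_{n-1}),\qquad
A(X)=\bigoplus_{n\ge0}\Sigma^{-n}\Lambda^nX,
\]
and denote the class of $x_1\otimes\dots\otimes x_n$ by
$x_1\wedge\dots\wedge x_n$.
\end{defn}

The image of $1+t_i$ lies in $R_i$, so permuting a tensor multiplies its class
in $\Lambda^nX$ by the sign of the permutation. If $\cha(k)\ne2$, this image is
all of $R_i$, and hence $A(X)=\Sym(\Sigma^{-1}X)$. If $\cha(k)=2$, the
symmetric tensors in $X\otimes X$ are spanned by the elements $x\otimes x$ and
$x\otimes y+y\otimes x$, and hence $A(X)=\Lambda(\Sigma^{-1}X)$. This recovers
the description in the introduction.

\section{coHochschild homology of cofree coalgebras}\label{sect:cofree}

Throughout this section $C=S^c(X)$, and $C_n$ denotes its part of weight $n$.
Theorem~\ref{thm:HKR} will follow from two lemmas, neither of which involves
the differential of $X$.

Choose a totally ordered homogeneous basis of $X$. The words $w=w_1\cdots w_n$
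in this basis form a basis of $X^{\otimes n}$, which we order
lexicographically. Define
\[
D(w)=\{\,i : w_i>w_{i+1}\ \text{ or }\ t_iw=w\,\}.
\]
The second condition says that $w_i=w_{i+1}$ and that the Koszul sign for
exchanging these letters equals $1$ in $k$. Let $G_w$ be the group generated by
the $t_i$ with $i\in D(w)$, and let $e_w$ be the sum of the distinct elements
of the orbit $G_w\cdot w\subseteq X^{\otimes n}$.

\begin{lemma}\label{lem:basis}
For each $I\subseteq\{1,\dots,n-1\}$, the elements $e_w$ with
$I\subseteq D(w)$ form a basis of $R_I$.
\end{lemma}

\begin{proof}
The group $G_w$ permutes letters within consecutive blocks on which $w$ is
weakly decreasing. An element of $G_w$ that exchanges only equal letters is a
product of generators fixing $w$. Every other element sends $w$ to a smaller
word, up to sign. Thus $e_w$ is $w$ plus a combination of smaller
rearrangements of $w$. Each word has finitely many rearrangements, so the $e_w$
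form a basis of $X^{\otimes n}$. By construction, $e_w\in R_I$ when
$I\subseteq D(w)$.

Next, the largest word $w$ occurring in a nonzero $v\in R_i$ has $i\in D(w)$.
Indeed, if $w_i<w_{i+1}$ then $t_iv=v$ would contain a larger word, and if
$w_i=w_{i+1}$ then the coefficients of $w$ in $t_iv=v$ show that $t_iw=w$. Now
expand an element of $R_I$ in the new basis and subtract the terms with
$I\subseteq D(w)$. The remainder lies in $R_I$. If it were nonzero, its largest
word would be the index $w$ of a remaining term and would satisfy
$I\subseteq D(w)$, a contradiction.
\end{proof}

Let $B$ be the cobar complex of $C$. Thus $B^s=\Cbar^{\otimes s}$, with
differential $b=\sum_{j=1}^s(-1)^j\overline{\comult}_j$, where
$\overline{\comult}_j$ applies the reduced comultiplication to factor $j$.
Define a surjection
\[
q\colon B^s\to\Lambda^sX,\qquad
q(c_1\otimes\dots\otimes c_s)=\pi c_1\wedge\dots\wedge\pi c_s.
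\]

\begin{lemma}\label{lem:cobar}
The kernel $K$ of $q$ is an exact subcomplex of $(B,b)$.
\end{lemma}

\begin{proof}
In total weight zero $K$ vanishes, so fix a total weight $n\ge1$. Since $k$ is
a field, the summand $C_{n_1}\otimes\dots\otimes C_{n_s}$ of $B^s$ is the
subspace of $X^{\otimes n}$ fixed by
$\Sigma_{n_1}\times\dots\times\Sigma_{n_s}$. This is $R_I$, where $I$ is the
complement of the set of cuts $\{n_1,n_1+n_2,\dots,n_1+\dots+n_{s-1}\}$. Hence
the weight $n$ part of $B$ is the external direct sum $\bigoplus_IR_I$.
Deconcatenation makes one more cut, so $b$ is a signed sum of the inclusions
$R_I\subseteq R_{I\setminus\{i\}}$.

Write $[w,I]$ for $e_w$ in the summand $R_I$. By Lemma~\ref{lem:basis} the
elements $[w,I]$ with $I\subseteq D(w)$ form a basis, and
\[
b[w,I]=\sum_{i\in I}\pm[w,I\setminus\{i\}].
\]
For fixed $w$ they span a subcomplex $Q_w$. The map $q$ vanishes on the
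summands with $I\neq\emptyset$. On $R_\emptyset$ its kernel is $\sum_iR_i$,
which is spanned by the $e_w$ with $D(w)\ne\emptyset$. Therefore $K$ is the
direct sum of the $Q_w$ with $D(w)\neq\emptyset$.

For such a word, pick $i\in D(w)$. The $[w,I]$ with $i\notin I$ span a
subcomplex of $Q_w$, and the term of $b$ that deletes $i$ maps the span of the
other basis elements isomorphically onto it. So $Q_w$ is the cone of an
isomorphism, and is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HKR}]
The formula for $\varphi$ makes sense on all of $C^{\otimes s+1}$, is natural
in $X$, and commutes with $d$. We claim that $\varphi\delta=0$. For
$1\le i\le s$ we have $\varphi\delta_i=0$, because $(\pi\otimes\pi)\comult$
takes values in the symmetric tensors. By cocommutativity, $\delta_{s+1}$ is
$\delta_0$ followed by a cycle of length $s+1$ on the factors $1,\dots,s+1$.
Thus $\varphi\delta_{s+1}=(-1)^s\varphi\delta_0$, and the two outer terms
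cancel. It follows that
\[
\varphi=1\otimes q\colon N^*(C)=C\otimes B^*\longrightarrow C\otimes\Lambda^*X
\]
is a surjection of double complexes, where $\delta=0$ on the target. The total
complex of the target is $C\otimes A(X)$, and the kernel is $C\otimes K$.

Since $\delta$ preserves $N^*(C)$, we may compute it by discarding all terms
with a weight zero factor in a position other than $0$. The inner cofaces then
contribute $1\otimes b$, and the outer ones strictly lower the weight of
$c_0$. So the subspaces $F_m=\bigoplus_{n\le m}C_n\otimes K$ are preserved by
$\delta$, and
\[
(F_m/F_{m-1},\delta)=C_m\otimes(K,b).
\]
By Lemma~\ref{lem:cobar} and induction each $F_m$ is $\delta$-exact, and hence
so is their union $C\otimes K$. A first quadrant double complex with exact rows
has an acyclic total complex, so $\varphi$ is a quasi-isomorphism.
\end{proof}

We now compare the result with the complex considered in \cite{BGHSZ},
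\[
\Omega^{S^c(X)|k}=\begin{cases}
S^c(X)\otimes S^c(\Sigma^{-1}X), & \cha(k)\ne2,\\
S^c(X)\otimes\Lambda(\Sigma^{-1}X), & \cha(k)=2.
\end{cases}
\]

\begin{cor}\label{cor:compare}
The graded modules underlying $S^c(X)\otimes A(X)$ and $\Omega^{S^c(X)|k}$ are
isomorphic. If $\cha(k)\in\{0,2\}$, or if $X$ has zero differential, then the
complexes are isomorphic, and so there is a quasi-isomorphism
$\coTHH(S^c(X))\to\Omega^{S^c(X)|k}$.
\end{cor}

\begin{proof}
In characteristic $2$ the complexes are equal. Otherwise put $Y=\Sigma^{-1}X$.
Both $\Sym(Y)$ and, by Lemma~\ref{lem:basis}, $S^c(Y)$ have bases indexed by
the weakly decreasing words in a basis of $Y$ with no repeated odd letter. This
gives the graded isomorphism, which is all that is needed when $d=0$. In
characteristic $0$, the norm $\sum_{\sigma\in\Sigma_n}\sigma$ is an isomorphism
of complexes $(Y^{\otimes n})_{\Sigma_n}\to(Y^{\otimes n})^{\Sigma_n}$.
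\end{proof}

The next example, which is independent of Theorem~\ref{thm:HKR}, shows that the
last conclusion fails in general.

\begin{ex}\label{ex:odd}
Let $\cha(k)=p$ be odd, and let $X$ have basis $x,y$ with $|x|=0$ and $dx=y$.
For $n\ge1$ the complex $C_n$ has basis
\[
x^{\otimes n},\qquad
d(x^{\otimes n})=\sum_{i=0}^{n-1}x^{\otimes i}\otimes y\otimes x^{\otimes n-1-i}.
\]
Hence $\Cbar$ is acyclic. So $N^0(C)\simeq k$, while $N^s(C)$ is acyclic for
$s>0$, and therefore $\coTHH(C)\simeq k$.

On the other hand, $Y=\Sigma^{-1}X$ has a basis $u,v$ with $|u|=1$ and $du=v$.
The weight $n$ part of $S^c(Y)$ has basis $v^{\otimes n}$ and
$u_n=\sum_{i=0}^{n-1}v^{\otimes i}\otimes u\otimes v^{\otimes n-1-i}$, with
$du_n=n\,v^{\otimes n}$. Thus $v^{\otimes p}$ is a cocycle which is not a
coboundary, and
\[
H^{2p}(\Omega^{S^c(X)|k})\cong H^{2p}(S^c(Y))\neq0=H^{2p}(\coTHH(C)).
\]
The discrepancy enters in the last step of the proof in \cite{BGHSZ}. The map
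constructed there for $d=0$ depends on a basis, and it need not commute with a
nonzero $d$.
\end{ex}

Finally, the formula for $\varphi$ also gives the coalgebra structures found in
\cite[Proposition 5.1]{BGHSZ}. Recall that the coproduct on $\coHH(C)$ is
induced by the levelwise comultiplication of $\coTHH^\bullet(C)$ followed by
the dual shuffle map. We make $A(X)$ a Hopf algebra by declaring
$\Sigma^{-1}X$ primitive.

\begin{prop}\label{prop:coalg}
If $X$ has zero differential, then $\varphi$ induces an isomorphism of bigraded
coalgebras $\coHH(S^c(X))\cong S^c(X)\otimes A(X)$.
\end{prop}

\begin{proof}
The dual shuffle map is a signed sum over decompositions
$\{1,\dots,s\}=P\sqcup P'$. Each term applies counits in the positions $P'$ on
the left and in the positions $P$ on the right. By counitality, the coproduct
of $c_0\otimes\dots\otimes c_s$ is then
$\sum\pm(c_0'\otimes c_P)\otimes(c_0''\otimes c_{P'})$, where
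$\comult c_0=\sum c_0'\otimes c_0''$ and $c_P=\bigotimes_{i\in P}c_i$. This is
the coproduct of $C\otimes T(\Sigma^{-1}\Cbar)$, where the tensor algebra has
primitive generators. The algebra map $q\colon T(\Sigma^{-1}\Cbar)\to A(X)$
sends generators to primitives, so $\varphi=1\otimes q$ is a map of coalgebras.
It preserves both gradings, and Theorem~\ref{thm:HKR} applies.
\end{proof}

\section{Collapse of the coB\"okstedt spectral sequence}\label{sect:ss}

A cosimplicial spectrum $Y^\bullet$ has a natural Bousfield--Kan spectral
sequence \cite[Chapter X]{BK}, formed after Reedy fibrant replacement, with
\[
E_2^{s,t}=H^s(\pi_tY^\bullet),\qquad
d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.
\]
From now on $C$ is a coalgebra spectrum which is cofibrant as a spectrum, and
$H=H_*(C;k)$. Define $\coTHH^\bullet(C)$ as before, using smash products. The
coB\"okstedt spectral sequence of \cite[Theorem 1.2]{BGHSZ} is the spectral
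sequence of $Y^\bullet=\coTHH^\bullet(C)\wedge Hk$. The K\"unneth isomorphism
gives $\pi_*Y^\bullet=\coTHH^\bullet(H)$, so $E_2=\coHH(H)$. We are concerned
only with its differentials, and not with convergence.

Put $\Alt=\sum_{\sigma\in\Sigma_s}\sgn(\sigma)\,\sigma$. The following
proposition is dual to the familiar fact that forms $a_0\,da_1\cdots da_s$ are
permanent cycles in the B\"okstedt spectral sequence of a commutative ring
spectrum; compare \cite{AR}.

\begin{prop}\label{prop:torus}
Let $C$ be cocommutative, and let $c\in H\otimes H^{\otimes s}$ be a cocycle of
internal degree $t$. If the class of $c$ survives to $E_r$, where $r\ge2$, and
lies in the image of $d_r$, then $(1\otimes\Alt)(c)=0$.
\end{prop}

\begin{proof}
A map $f\colon U\to V$ of finite sets induces
$f^*\colon C^{\wedge V}\to C^{\wedge U}$, which sends factor $v$ to the factors
$f^{-1}(v)$ by iterated comultiplication, or by the counit if $f^{-1}(v)$ is
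empty. Cocommutativity makes this functorial. Let
$S^1=\Delta^1/\partial\Delta^1$. We identify $S^1_n$ with $\{0,\dots,n\}$,
where $0$ is the basepoint and $j\geq1$ is the map $[n]\to[1]$ that first takes
the value $1$ at $j$. Then $\coTHH^\bullet(C)=C^{\wedge S^1_\bullet}$.

Let $T$ be the simplicial torus $(S^1)^s$, whose $n$-simplices are the pointed
maps $f\colon\{0,\dots,s\}\to S^1_n$. An $Hk$-module is equivalent to a product
of Eilenberg--Mac\,Lane spectra. Taking a cofibrant model of $Hk$, we may
therefore choose a map
\[
\theta\colon C^{\wedge s+1}\wedge Hk\to M
\]
which is an isomorphism on $\pi_t$, with $M$ fibrant and $\pi_iM=0$ for
$i\ne t$. The maps $\theta\circ(f^*\wedge Hk)$ are the components of a map of
cosimplicial spectra
\[
\rho\colon C^{\wedge S^1_\bullet}\wedge Hk\longrightarrow
\prod_{f\in T_\bullet}M.
\]
The $E_2$-page of the target is $H^*(T;\pi_tM)$. It is concentrated in internal
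degree $t$, so all differentials from $d_2$ on vanish there. By naturality,
$\rho_*c$ is zero in $H^s(T;\pi_tM)$.

The nondegenerate $s$-simplices of $T$ are the permutations $\sigma$ of
$\{1,\dots,s\}$, and $\sum_\sigma\sgn(\sigma)\,\sigma$ is the fundamental cycle
of $T$, namely the shuffle product of those of the $s$ circles. The value of
$\rho_*c$ on this cycle is $\theta_*(1\otimes\Alt)(c)$. This value is zero and
$\theta_*$ is injective in degree $t$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Here $H=S^c(X)$, where $X$ is spanned by the $x_i$. Since $X$ is even,
$A(X)=\Lambda_k(z_1,z_2,\dots)$, and Proposition~\ref{prop:coalg} gives the
stated $E_2$-page.

On $X^{\otimes s}$ we have $\Alt=(\sum_{\sigma\text{ even}}\sigma)(1-t_i)$ for
each $i$, so $\Alt$ induces a map $a\colon\Lambda^sX\to X^{\otimes s}$. By
Lemma~\ref{lem:basis}, $\Lambda^sX$ has as a basis the words $w$ with
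$D(w)=\emptyset$. For even $X$ these are the strictly increasing words. The
only such word occurring in $a(w)$ is $w$, with coefficient $1$, so $a$ is
injective.

Suppose that the class of a normalized cocycle $c$ lies in the image of some
$d_r$ with $r\ge2$. Proposition~\ref{prop:torus} gives
\[
(1\otimes a)\varphi(c)=(1\otimes\pi^{\otimes s})(1\otimes\Alt)(c)=0.
\]
Hence $\varphi(c)=0$, and by Theorem~\ref{thm:HKR} the class of $c$ is already
zero in $E_2$. Thus $d_r=0$ for all $r\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on
topological Hochschild homology}, Algebr. Geom. Topol. 5 (2005), 1223--1290.

\bibitem{Arakawa} K. Arakawa, \emph{Homotopy limits and homotopy colimits of
chain complexes}, arXiv:2310.00201.

\bibitem{Backelin} J. Backelin, \emph{A distributiveness property of augmented
algebras and some related homological results}, Ph.D. thesis, Stockholm
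University, 1982.

\bibitem{BGHSZ} A. M. Bohmann, T. Gerhardt, A. H\o genhaven, B. Shipley and
S. Ziegenhagen, \emph{Computational tools for topological coHochschild
homology}, Topology Appl. 235 (2018), 185--213. Statements are cited from
arXiv:1706.01908.

\bibitem{BGS} A. M. Bohmann, T. Gerhardt and B. Shipley, \emph{Topological
coHochschild homology and the homology of free loop spaces}, arXiv:2105.02267.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions
and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{DESW} M. Dippell, C. Esposito, J. Schnitzer and S. Waldmann,
\emph{Global homotopies for differential Hochschild cohomologies},
arXiv:2410.15903.

\bibitem{Doi} Y. Doi, \emph{Homological coalgebra}, J. Math. Soc. Japan 33
(1981), 31--50.

\bibitem{Drinfeld} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math.
J. 1 (1990), 1419--1457.

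\bibitem{FS} M. Farinati and A. Solotar, \emph{Extensions of cocommutative
coalgebras and a Hochschild--Kostant--Rosenberg type theorem}, preprint.

\bibitem{HS} K. Hess and B. Shipley, \emph{Invariance properties of
coHochschild homology}, arXiv:1811.06508.

\bibitem{HKR} G. Hochschild, B. Kostant and A. Rosenberg, \emph{Differential
forms on regular affine algebras}, Trans. Amer. Math. Soc. 102 (1962),
383--408.

\bibitem{Kassel} C. Kassel, \emph{Quantum groups}, Grad. Texts in Math. 155,
Springer, 1995.

\bibitem{Klanderman} S. Klanderman, \emph{Computations of relative topological
coHochschild homology}, arXiv:2108.07863.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math.
Wiss. 301, Springer, 1998.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ.
Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Priddy} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math.
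Soc. 152 (1970), 39--60.

\bibitem{SW} P. \v Severa and T. Willwacher, \emph{The cubical complex of a
permutation group representation -- or however you want to call it},
arXiv:1103.3283.

\bibitem{Solomon} L. Solomon, \emph{A decomposition of the group algebra of a
finite Coxeter group}, J. Algebra 9 (1968), 220--239.

\end{thebibliography}
\end{document}
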